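\documentclass[12pt, reqno]{amsart}

\usepackage[a4paper, centering, total={170mm,240mm}]{geometry}
\usepackage{amssymb,latexsym}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=purple, urlcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\cb{\mathrm{cb}}
\def\bv{\mathbf{v}}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{cor}[prop]{\bf Corollary}
\newtheorem{lem}[prop]{\bf Lemma}
\newtheorem{rmk}[prop]{\it Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Delorme's theorem fails for uniformly bounded representations]{{\bf\Large Delorme's theorem fails for uniformly bounded representations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $c>1$, we construct a finitely presented group that has Property (T) with respect to all uniformly bounded representations on Hilbert spaces, and yet acts on a Hilbert space by $c$-Lipschitz affine maps with unbounded orbits. This gives a negative answer to the question of whether Delorme's theorem extends beyond unitary representations. Our groups even have the Property (T${}^*$) of Haagerup, Knudby and de Laat. We deduce that Property (T)${}_c$ does not imply Property (FH)${}_c$ among hyperbolic groups either. Moreover, every uniformly Lipschitz affine action of a finitely generated group on a Hilbert space extends to an action of a group with Property (T${}^*$), with an arbitrarily small loss in the constant.
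\end{abstract}

\maketitle

\section{{\bf Introduction}}

For a countable group, Kazhdan's Property (T) \cite{Kaz} can be expressed in two rather different ways: as a spectral gap for unitary representations, or as the existence of fixed points for isometric affine actions on Hilbert spaces. The equivalence is due to Delorme \cite{Del} and Guichardet \cite{Gui}, and much of the theory rests on it; see \cite{BHV}. In this paper, we show that it breaks down as soon as unitary representations are replaced by uniformly bounded ones, however close to $1$ the bound may be.

All our groups are countable and discrete, and we use the terminology of Vergara \cite{Ver}. Given $c\geq 1$, we write $\mathcal{R}_c(G)$ for the class of representations $\pi$ of $G$ on Hilbert spaces such that
\begin{align*}
|\pi|=\sup_{g\in G}\|\pi(g)\|\leq c.
\end{align*}
The group $G$ has \textit{Property (T)${}_c$} if each $\pi\in\mathcal{R}_c(G)$ with almost invariant vectors has a non-zero invariant vector. It has \textit{Property (FH)${}_c$} if each affine action with linear part in $\mathcal{R}_c(G)$ has a fixed point. Above all the properties (T)${}_c$ lies Property (T${}^*$), defined in \cite{HKdL} as the weak*-continuity of the invariant mean on the space $M_0A(G)$ of completely bounded Fourier multipliers. By \cite[\S 1]{Ver},
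\begin{align*}
\text{Property (T}^*\text{)}\implies\text{Property (T)}_c\ \text{ for every }c\geq 1.
\end{align*}

Guichardet's half of the equivalence survives in this setting: Property (FH)${}_c$ implies Property (T)${}_c$; see \cite[Theorem 1.3]{BFGM} and \cite[\S 5]{Ver}. Whether Delorme's half survives is Question 3 of \cite{Ver}, where it is traced back to the problem list of a 2001 Oberwolfach workshop \cite[Problem 15]{Obe}. The analogous statement for isometric actions on $\ell^p$ is known to fail for large $p$, by \cite{BFGM} and \cite{Yu}. On Hilbert spaces, however, the known examples did not separate the two properties. A Kazhdan group has both of them when $c$ is close enough to $1$ \cite{FisMar}. Lattices in simple Lie groups of higher rank have both for all $c$ \cite{Laf,dlS}, and so do the groups $\operatorname{SL}_n(\Z[X_1,\ldots,X_k])$ with $n\geq 4$ \cite{Mim}. The group $\operatorname{Sp}(n,1)$ has neither when $c$ is large \cite{Nis,Ver}.

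Our main result says that the answer is negative for every $c>1$, even under the strongest of the hypotheses above.

\begin{thm}\label{Thm_main}
For every $c>1$, there is a finitely presented group $G$ such that:
\begin{itemize}
\item[a)] The group $G$ has Property (T${}^*$). In particular, it has Property (T)${}_C$ for every $C\geq 1$.
\item[b)] There is an affine action of $G$ on a Hilbert space, with linear part in $\mathcal{R}_c(G)$, in which some element acts as a non-trivial translation. In particular, $G$ does not have Property (FH)${}_c$.
\end{itemize}
\end{thm}

By \cite[Theorem 1.6]{FisMar}, no single group can work for all $c>1$. Observe also that Lafforgue's Strong Property (T) for Hilbert spaces implies Property (FH)${}_c$ for all $c$; see \cite{Laf}. Hence Property (T${}^*$) does not imply Strong Property (T).

Infinite hyperbolic groups are weakly amenable \cite{Oza}, and so they never have Property (T${}^*$). Nevertheless, the gap between the two properties is arbitrarily large within this class too.

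\begin{cor}\label{Cor_hyp}
For all $C\geq c>1$, there is a hyperbolic group that has Property (T)${}_C$ and does not have Property (FH)${}_c$.
\end{cor}

Our last result shows that Property (T${}^*$) places no restriction on how a subgroup can act.

\begin{thm}\label{Thm_ext}
Let $c>c_0\geq 1$. Let $\Delta$ be a finitely generated group, acting affinely on a Hilbert space $\mathcal{K}_0$ with linear part in $\mathcal{R}_{c_0}(\Delta)$. Then there exist a finitely generated group $G\supset\Delta$ with Property (T${}^*$), and an affine action of $G$ on a Hilbert space $\mathcal{H}\supset\mathcal{K}_0$, with linear part in $\mathcal{R}_c(G)$, that extends the action of $\Delta$ on $\mathcal{K}_0$.
\end{thm}

The reason behind these results is the irrationality of $\sqrt{2}$. Our groups are generated by a Steinberg group $\Gamma$, which will act linearly, and two commuting conjugate elements $x,y$, which will act as translations. We impose two kinds of relations. The first one says that $x^2$ is conjugate to a product of four ``independent'' conjugates of $x$. It forces multipliers close to the constant $1$ to behave like Gaussians on $\langle x,y\rangle$. The second one says that $x^p$, $(xy)^q$ and $(xy^{-1})^q$ are conjugate, for some integers $p,q\geq 1$. Since $p^2\neq 2q^2$, the parallelogram law shows that the quadratic form of such a Gaussian vanishes, and this yields Property (T${}^*$). In a $c$-Lipschitz action, on the other hand, conjugate translations need only have approximately equal lengths, and $p/q$ can be taken as close to $\sqrt{2}$ as we wish.

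Several of our tools have known predecessors. Property (T) for Steinberg groups is due to Ershov and Jaikin-Zapirain \cite{EJZ}. Our proof of Property (T${}^*$) for $\Gamma$ combines estimates on Heisenberg groups, as in \cite{Laf} and \cite{EJZ}, with the products of averages over root subgroups used by Oppenheim \cite{Opp} and de Laat--de la Salle \cite{dLdlS}. Restricting to amenable subgroups, in order to replace coefficients by complex measures, is a method found in \cite{Oza2} and in the recent work of Dumas and Vergara \cite{DumVer} on relative Property (T)${}_c$. Lemma \ref{Lem_four} is in the spirit of Olshanski's multiplicativity theorems \cite{Ols}, and the use of the parallelogram law recalls Gersten's argument in \cite{Ger}. Finally, Proposition \ref{Prop_free} is a variant of the constructions of Pytlik--Szwarc \cite{PytSzw} and Bo\.zejko \cite{Boz}.

\subsection*{Organisation of the paper}
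Section \ref{Sec_av} contains the preliminaries on multipliers. In Section \ref{Sec_St}, we introduce the group $\Gamma$ and study averages over its subgroups. The groups of Theorem \ref{Thm_main} are defined in Section \ref{Sec_G}, where we show that they have Property (T${}^*$). Section \ref{Sec_rep} is devoted to the construction of the representations. We prove the results stated above in Section \ref{Sec_proofs}, and we list some open problems in Section \ref{Sec_ques}.

\section{{\bf Averages of completely bounded multipliers}}\label{Sec_av}

In this section, $G$ is an arbitrary countable group.

\subsection{The space $M_0A(G)$}
A function $\varphi:G\to\C$ belongs to $M_0A(G)$ if there are bounded maps $\alpha,\beta$ from $G$ to a Hilbert space such that $\varphi(h^{-1}g)=\langle\alpha(g),\beta(h)\rangle$ for all $g,h\in G$. The norm $\|\varphi\|_{\cb}$ is the infimum of $\|\alpha\|_\infty\|\beta\|_\infty$ over all such pairs. We will use the following standard facts.
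\begin{itemize}
\item[(M1)] We have $\|\varphi\|_\infty\leq\|\varphi\|_{\cb}$. Left and right translations preserve $\|\cdot\|_{\cb}$, and the unit ball of $M_0A(G)$ is closed under pointwise limits.
\item[(M2)] If $H$ is an amenable subgroup, then $\varphi|_H=\langle\lambda(\,\cdot\,)\xi,\eta\rangle$ for some unitary representation $\lambda$ of $H$ and some vectors with $\|\xi\|\|\eta\|\leq\|\varphi\|_{\cb}$; see \cite[\S 1]{dCH}.
\item[(M3)] Every $\varphi\in M_0A(G)$ is weakly almost periodic. Consequently, $M_0A(G)$ has a unique left-invariant mean $m_G$, which is also right-invariant; see \cite[\S 3]{HKdL}.
\end{itemize}
By definition, $G$ has Property (T${}^*$) if $m_G$ lies in the norm closure of $\ell^1(G)$ in $M_0A(G)^*$. This property passes to quotients; see \cite[\S 5]{HKdL}.

\subsection{Averaging over subgroups}
We let $G$ act on $M_0A(G)$ by $\rho(g)\varphi(h)=\varphi(hg)$. From now on, ``fixed'' always refers to this action. For a subgroup $H$ of $G$, define
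\begin{align*}
P_H\varphi(g)=m_H\big(h\mapsto\varphi(gh)\big),\quad\forall g\in G.
\end{align*}
Let $C_H(\varphi)$ be the uniformly closed convex hull of $\rho(H)\varphi$. By (M3) and the Ryll-Nardzewski theorem, it contains a function fixed by $H$. Since $P_H$ is constant on $C_H(\varphi)$ and does not change $H$-fixed functions, $P_H\varphi$ is the only $H$-fixed element of $C_H(\varphi)$. It follows that $P_H$ is a projection on $M_0A(G)$, contractive for both $\|\cdot\|_\infty$ and $\|\cdot\|_{\cb}$. It commutes with left translations, and
\begin{align*}
\rho(g)P_H\rho(g)^{-1}&=P_{gHg^{-1}}, & P_H\rho(h)&=\rho(h)P_H=P_H, & P_HP_K&=P_KP_H=P_H,
\end{align*}
for all $g\in G$, $h\in H$ and $K\leq H$.

\begin{lem}\label{Lem_P}
Let $H$ be a subgroup of $G$ and let $\varphi\in M_0A(G)$.
\begin{itemize}
\item[a)] Let $H_1,\ldots,H_k\leq H$. If $P_{H_1}\cdots P_{H_k}\varphi$ is fixed by $H$, then it equals $P_H\varphi$. In particular, if the $P_{H_i}$ commute and the $H_i$ generate $H$, then $P_{H_1}\cdots P_{H_k}=P_H$.
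\item[b)] If $g\in G$ fixes $\rho(h)\varphi$ for every $h\in H$, then it fixes $P_H\varphi$.
\item[c)] If $H$ is an increasing union of subgroups $H_n$, then $\|P_{H_n}\varphi-P_H\varphi\|_\infty\to 0$.
\end{itemize}
\end{lem}
\begin{proof}
Items (a) and (b) hold because the functions in question belong to $C_H(\varphi)$. For (c), take a convex combination $\psi$ of elements of $\rho(H)\varphi$ with $\|\psi-P_H\varphi\|_\infty<\varepsilon$. For $n$ large, $P_{H_n}\psi=P_{H_n}\varphi$, and therefore $\|P_{H_n}\varphi-P_H\varphi\|_\infty=\|P_{H_n}(\psi-P_H\varphi)\|_\infty<\varepsilon$.
\end{proof}

\subsection{Approximable operators}
For a linear operator $S$ on $M_0A(G)$, put
\begin{align*}
\|S\|_*=\sup\{\|S\varphi\|_\infty\ :\ \|\varphi\|_{\cb}\leq 1\}.
\end{align*}
If $f$ is a finitely supported function on an amenable subgroup $H$, then (M2), applied to the left translates of $\varphi$, shows that $\rho(f)=\sum_h f(h)\rho(h)$ satisfies
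\begin{align}\label{amen}
\|\rho(f)\|_*\leq\|f\|_{C^*(H)}.
\end{align}
Moreover, $\|S_1SS_2\|_*\leq\|S\|_*$ whenever $S_1$ and $S_2$ are contractive for both norms.

We say that $S$ is \textit{approximable} if there are finitely supported probability measures $f_n$ on $G$ such that $\|S-\rho(f_n)\|_*\to 0$. By (M1), such an operator is contractive for both norms. Hence the set of approximable operators is closed under products, convex combinations and $\|\cdot\|_*$-limits. Since $P_G\varphi$ is the constant function $m_G(\varphi)$, we obtain:
\begin{align}\label{crit}
\text{if }P_G\text{ is approximable, then }G\text{ has Property (T}^*\text{)}.
\end{align}

\section{{\bf Steinberg groups over Leavitt algebras}}\label{Sec_St}

\subsection{The ring $R$ and the group $\Gamma$}
Let $L$ be the unital $\F_2$-algebra with generators $s_1,\ldots,s_4$, $t_1,\ldots,t_4$ and relations
\begin{align*}
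t_is_j=\delta_{ij},\qquad s_1t_1+s_2t_2+s_3t_3+s_4t_4=1.
\end{align*}
This is one of the algebras introduced by Leavitt \cite{Lea}. For a finite word $\omega=i_1\cdots i_n$, we write $s_\omega=s_{i_1}\cdots s_{i_n}$ and $t_\omega=t_{i_n}\cdots t_{i_1}$. We fix a finitely generated group $\Lambda$, and we set
\begin{align*}
R=L\otimes_{\F_2}\F_2[\Lambda],\qquad\Gamma=\operatorname{St}_5(R).
\end{align*}
Thus $\Gamma$ is generated by symbols $E_{ij}(r)$, with $r\in R$ and $i\neq j$ in $\{1,\ldots,5\}$, subject to
\begin{align*}
E_{ij}(r)E_{ij}(r')&=E_{ij}(r+r'),\\
[E_{ij}(r),E_{jk}(r')]&=E_{ik}(rr'),\quad\text{if }i\neq k,\\
[E_{ij}(r),E_{kl}(r')]&=1,\quad\text{if }j\neq k\text{ and }i\neq l.
\end{align*}
It maps onto the group $\operatorname{EL}_5(R)$ generated by the elementary matrices, and so it acts on the right $R$-module $R^5$ of column vectors. If $e_1,\ldots,e_5$ is the standard basis, then $E_{ij}(r)$ sends $e_j$ to $e_j+e_ir$ and fixes the other $e_l$. We define
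\begin{align*}
U_{ij}=E_{ij}(R),\qquad\Gamma_j=\langle U_{kl}\ :\ k\neq l,\ l\neq j\rangle.
\end{align*}
The group $\Gamma_j$ fixes $e_j$. Since $R$ is a finitely generated ring, the second relation shows that $\Gamma$ and $\Gamma_j$ are finitely generated.

\begin{lem}\label{Lem_move}
Let $i\neq j$, and let $r\in R$ be left-invertible. There exists $g\in\Gamma_j$ such that $ge_i=e_ir$ and $gE_{ij}(r'')g^{-1}=E_{ij}(rr'')$ for all $r''\in R$.
\end{lem}
\begin{proof}
Choose $k\notin\{i,j\}$ and $r'\in R$ with $r'r=1$. The element $E_{ik}(1)E_{ki}(1)$ sends $e_i$ to $e_k$, and $E_{ki}(r')E_{ik}(r)$ sends $e_k$ to $e_ir$. Let $g$ be their composition. The defining relations show that $\langle U_{ik},U_{ki}\rangle$ acts on $U_{ij}U_{kj}$ by conjugation as it acts on $e_iR+e_kR$, which gives the second identity.
\end{proof}

For the rest of this section, $G$ is any countable group containing $\Gamma$, and all the projections $P_H$ act on $M_0A(G)$.

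\subsection{Heisenberg subgroups}
Fix a finite generating set of $R$ containing the $s_i$ and the $t_i$. Let $R_n$ be the span of the words of length at most $n$ in these generators. We abbreviate
\begin{align*}
P_{ij}^n=P_{E_{ij}(R_n)},\qquad P_{ij}=P_{U_{ij}}.
\end{align*}
Observe that $P_{ij}^n$ is the average over a finite subgroup, and that $P_{ij}^n\varphi\to P_{ij}\varphi$ uniformly.

\begin{lem}\label{Lem_Heis}
Let $i,j,k$ be distinct.
\begin{itemize}
\item[a)] For all $n_1,n_2,n\geq 0$,
\begin{align*}
\big\|P_{ij}^{n_1}P_{jk}^{n_2}(P_{ik}^{n}-P_{ik}^{n+1})\big\|_*\leq 2^{-\frac{1}{2}\min\{n_1,\,n_2,\,n,\,n_1+n_2-n\}}.
\end{align*}
The same holds with the first two factors exchanged.
\item[b)] The projections $P_{ij}$ and $P_{jk}$ commute.
\end{itemize}
\end{lem}
\begin{proof}
The group $H=\langle U_{ij},U_{jk}\rangle$ is nilpotent, and $U_{ik}$ is central in it. By \eqref{amen}, we may estimate norms in a unitary representation $\lambda$ of $H$. Take $N\geq\max\{n_1+n_2,n+1\}$. The space of $\lambda$ is an orthogonal sum of invariant subspaces, indexed by the linear forms $\chi:R_N\to\F_2$, on which $E_{ik}(r)$ acts as $(-1)^{\chi(r)}$. On one such subspace, let $X$ and $Y$ be the orthogonal projections onto the vectors fixed by $E_{ij}(R_{n_1})$ and $E_{jk}(R_{n_2})$ respectively. For $r\in R_{n_1}$ and $r'\in R_{n_2}$, the commutator relation gives
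\begin{align*}
X\lambda(E_{jk}(r'))X=(-1)^{\chi(rr')}X\lambda(E_{jk}(r'))X.
\end{align*}
Hence this operator vanishes unless $\chi(R_{n_1}r')=\{0\}$. Averaging over $r'$, we get
\begin{align}\label{rank}
\|XY\|^2=\|YX\|^2=\|XYX\|\leq 2^{-\operatorname{rk}(\chi)},
\end{align}
where $\operatorname{rk}(\chi)$ is the rank of the bilinear form $(r,r')\mapsto\chi(rr')$ on $R_{n_1}\times R_{n_2}$.

For (a), we only need to consider those $\chi$ that vanish on $R_n$ but not on $R_{n+1}$. Take a word $w$ of length $n+1$ with $\chi(w)=1$, and write $w=w_lw_l'$, where $w_l$ is the prefix of length $l$. If $l<l'$, then $w_lw'_{l'}\in R_n$. Thus the matrix $\big(\chi(w_lw'_{l'})\big)$, with indices
\begin{align*}
\max\{0,n+1-n_2\}\leq l,l'\leq\min\{n_1,n+1\},
\end{align*}
is triangular with ones on the diagonal. Therefore $\operatorname{rk}(\chi)\geq\min\{n_1+1,\,n_2+1,\,n+2,\,n_1+n_2-n\}$, and (a) follows from \eqref{rank}.

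For (b), suppose that $\chi(r_0)=1$ for some $r_0\in R_n$, and that $n_1,n_2\geq n+d$. Then
\begin{align*}
\chi\big((r_0t_1t_2^{l})(s_2^{l'}s_1)\big)=\delta_{ll'},\quad\forall l,l'\in\{0,\ldots,d-1\},
\end{align*}
and so $\operatorname{rk}(\chi)\geq d$. This shows that $\|P_{ij}^{n_1}P_{jk}^{n_2}(1-P_{ik}^n)\|_*\to 0$ as $n_1,n_2\to\infty$. Hence $P_{ij}P_{jk}=P_{ij}P_{jk}P_{ik}^n$ for all $n$, which implies that $P_{ij}P_{jk}=P_{ij}P_{jk}P_{ik}$. Since $U_{jk}U_{ik}$ is normal in $H$, Lemma \ref{Lem_P} shows that the last product is $P_H$. In the same way, $P_{jk}P_{ij}=P_H$.
\end{proof}

\begin{prop}\label{Prop_Gamma}
The projection $P_\Gamma$ is approximable.
\end{prop}
\begin{proof}
Consider the approximable operators
\begin{align*}
\Theta(n_1,\ldots,n_6)=P_{12}^{n_1}P_{13}^{n_2}P_{23}^{n_3}P_{21}^{n_4}P_{31}^{n_5}P_{32}^{n_6}.
\end{align*}
Each of the four inner root subgroups is the commutator of its two neighbours. Hence Lemma \ref{Lem_Heis}(a) bounds the effect of changing one of $n_2,n_3,n_4,n_5$ by one unit. If $n_2\geq n_1+n_3$ and $n_5\geq n_4+n_6$, then the first three factors give the average over a finite subgroup, and so do the last three. In that case, we also have
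\begin{align*}
\Theta(n_1,\ldots,n_6)=P_{23}^{n_3}P_{13}^{n_2}P_{12}^{n_1}P_{32}^{n_6}P_{31}^{n_5}P_{21}^{n_4},
\end{align*}
and now the lemma applies to $n_1$ and $n_6$. For $n\geq 2$, let $\Theta_n=\Theta(2n,4n,n,n,4n,2n)$. We go from $\Theta_n$ to $\Theta_{n+1}$ by unit steps along the path
\begin{align*}
(2n,4n,n,n,4n,2n)&\to(2n+2,\,4n,\,n,\,n,\,4n,\,2n+2)\\
&\to(2n+2,\,4n,\,3n,\,3n,\,4n,\,2n+2)\\
&\to(2n+2,\,4n+4,\,3n,\,3n,\,4n+4,\,2n+2)\\
&\to(2n+2,\,4n+4,\,n+1,\,n+1,\,4n+4,\,2n+2),
\end{align*}
using the second expression for the first arrow. There are $8n+10$ steps, and at each of them the minimum in Lemma \ref{Lem_Heis}(a) is at least $n-1$. Therefore
\begin{align*}
\|\Theta_{n+1}-\Theta_n\|_*\leq(8n+10)2^{-(n-1)/2}.
\end{align*}
It follows that the strong limit $P_{12}P_{13}P_{23}P_{21}P_{31}P_{32}$ of $(\Theta_n)$ is approximable.

By Lemma \ref{Lem_Heis}(b) and the defining relations, $P_{ij}$ and $P_{kl}$ commute whenever $(k,l)\neq(j,i)$. Thus this limit equals $P_{13}(P_{12}P_{23}P_{31})P_{21}P_{32}$. By Lemma \ref{Lem_P}(a), $P_{12}P_{23}P_{31}$ is the projection associated to $\langle U_{ij}:i,j\leq 3\rangle$, and so it absorbs the other three factors. We conclude that $P_{12}P_{23}P_{31}$ is approximable. By symmetry, so is $P_{34}P_{45}P_{53}$. These six projections commute and the corresponding subgroups generate $\Gamma$. Hence their product is $P_\Gamma$.
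\end{proof}

\subsection{A Mautner phenomenon}
Let $D\subset R$ be the $\F_2$-span of the elements $s_\omega s_3$, where $\omega$ runs over the finite words in the letters $1,2$, including the empty one. Then $s_1D\subset D$ and $s_2D\subset D$. Moreover, $t_3t_\omega s_{\omega'}s_3=\delta_{\omega\omega'}$ for such words, and so every non-zero element of $D$ is left-invertible.

\begin{lem}\label{Lem_Mau}
Let $i\neq j$ and $U=E_{ij}(D)$. If $\varphi\in M_0A(G)$ is fixed by $\Gamma_j$, then $P_U\varphi=P_\Gamma\varphi$.
\end{lem}
\begin{proof}
By Lemma \ref{Lem_P}(a), it suffices to show that $\psi=P_U\varphi$ is fixed by $\Gamma$. Let $d\in\{1,2\}$. By Lemma \ref{Lem_move}, there is $g\in\Gamma_j$ with $gUg^{-1}=E_{ij}(s_dD)\subset U$. The subgroups $g^{-n}Ug^n$ form an increasing sequence, and so
\begin{align*}
\rho(g)^{-n}\psi=P_{g^{-n}Ug^n}\varphi
\end{align*}
converges uniformly. Since $\rho(g)$ is an isometry, this forces $\rho(g)\psi=\psi$. In other words,
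\begin{align}\label{compress}
\psi=P_{E_{ij}(s_dD)}\varphi,\quad\forall d\in\{1,2\}.
\end{align}

Let $l\notin\{i,j\}$ and $k\neq l$. For every $u\in U$, the group $u^{-1}U_{kl}u$ is contained in $U_{kl}U_{il}\subset\Gamma_j$. By Lemma \ref{Lem_P}(b), $\psi$ is fixed by $U_{kl}$.

Now let $k\notin\{i,j\}$ and $r\in R$. Given $l\in\{1,\ldots,4\}$, choose $d\in\{1,2\}$ with $d\neq l$. The element $E_{ki}(rs_lt_l)$ belongs to $\Gamma_j$, and it commutes with $E_{ij}(s_dD)$ because $t_ls_d=0$. By \eqref{compress}, it fixes $\psi$. Taking the product over $l$, we see that $E_{ki}(r)$ fixes $\psi$. Since $s_3\in D$, the same is true for $E_{kj}(r)=[E_{ki}(rt_3),E_{ij}(s_3)]$.

Thus $\psi$ is fixed by all the root subgroups other than $U_{ij}$ and $U_{ji}$, and these generate $\Gamma$.
\end{proof}

\section{{\bf A family of groups with Property (T${}^*$)}}\label{Sec_G}

\subsection{Definition of the groups}
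Keep $\Lambda$, $R$ and $\Gamma$ as in Section \ref{Sec_St}. We fix integers $p,q\geq 1$ and elements $a_1,\ldots,a_4\in\Lambda$. For $j=1,\ldots,4$, Lemma \ref{Lem_move} provides $\gamma_j\in\Gamma$ with $\gamma_je_5=e_5a_j$. We also define
\begin{align*}
\gamma_j'=E_{5j}(1)E_{j5}(1),\qquad\tau=\prod_{l=1}^4E_{5l}(s_l)\prod_{l=1}^4E_{l5}(t_l),\qquad w=E_{15}(1).
\end{align*}
A direct computation shows that
\begin{align}\label{vectors}
\gamma_je_5=e_5a_j,\qquad\gamma'_je_5=e_j,\qquad\tau(e_5s_j)=e_j,\qquad\forall j\in\{1,\ldots,4\}.
\end{align}
Let $G=G(\Lambda;a_1,\ldots,a_4;p,q)$ be the group obtained by adding to $\Gamma$ the generators $x,y,z_1,\ldots,z_4$ and the following relations:
\begin{itemize}
\item[(G1)] The elements $x,y$ commute with $\Gamma_5$, and $z_j$ commutes with $\Gamma_j$ for $j=1,\ldots,4$.
\item[(G2)] The elements $x$, $y$, $wxw^{-1}$, $wyw^{-1}$ commute pairwise.
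\item[(G3)] $\gamma'_jx\gamma_j'^{-1}=z_j$ for $j=1,\ldots,4$, and $\tau x^2\tau^{-1}=z_1z_2z_3z_4$.
\item[(G4)] $\gamma_1x\gamma_1^{-1}=y$,\quad $\gamma_2x^p\gamma_2^{-1}=(xy)^q$,\quad $\gamma_3x^p\gamma_3^{-1}=(xy^{-1})^q$,\quad $\gamma_4x\gamma_4^{-1}=x^{-1}$.
\end{itemize}
Killing the new generators defines a retraction $G\to\Gamma$, so $\Gamma$ is a subgroup of $G$. Moreover, $G$ is generated by $\Gamma$ and $x$.

\begin{thm}\label{Thm_T*}
The group $G$ has Property (T${}^*$). If $\Lambda$ is finitely presented, then so is $G$.
\end{thm}

The proof requires three lemmas. We write $P=P_\Gamma$ and
\begin{align*}
T_g=P\rho(g)P,\quad\forall g\in G.
\end{align*}
This operator depends only on the double coset $\Gamma g\Gamma$, and it is approximable by Proposition \ref{Prop_Gamma}.

\subsection{Independence}

\begin{lem}\label{Lem_four}
The following identities hold:
\begin{align}\label{relT}
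T_x=T_y=T_{x^{-1}},\qquad T_{x^2}=T_{y^2}=T_x^4,\qquad T_{x^p}=T_{(xy)^q}=T_{(xy^{-1})^q}.
\end{align}
\end{lem}
\begin{proof}
Everything follows from (G4), except for $T_{x^2}=T_x^4$. Let $j\in\{2,3,4\}$, $g=z_1\cdots z_{j-1}$ and $U=E_{5j}(D)$. Since $U\subset\Gamma_l$ for all $l\neq j$, the group $U$ commutes with $g$. For every $\varphi\in M_0A(G)$, the function $\rho(z_j)P\varphi$ is fixed by $\Gamma_j$. By Lemma \ref{Lem_Mau},
\begin{align*}
T_{gz_j}\varphi=PP_U\rho(g)\rho(z_j)P\varphi=P\rho(g)P_U\rho(z_j)P\varphi=P\rho(g)P\rho(z_j)P\varphi=T_gT_{z_j}\varphi.
\end{align*}
Together with (G3), this gives $T_{x^2}=T_{z_1z_2z_3z_4}=T_{z_1}T_{z_2}T_{z_3}T_{z_4}=T_x^4$.
\end{proof}

Next, we replace these operators by functions. Let $A=\langle x,y\rangle$ and $U=E_{15}(D)$, and let $B$ be the group generated by the conjugates $uAu^{-1}$ ($u\in U$). We claim that $B$ is abelian. Indeed, if $u\in U\setminus\{1\}$, then Lemma \ref{Lem_move} gives $g\in\Gamma_5$ with $u=gwg^{-1}$. Since $g$ centralises $A$, we have $uAu^{-1}=g(wAw^{-1})g^{-1}$, which commutes with $A=gAg^{-1}$ by (G2). As $A$ is abelian, the claim follows. In particular, $W=BU$ is a solvable subgroup of $G$.

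\begin{lem}\label{Lem_model}
Let $\varphi\in M_0A(G)$ be fixed by $\Gamma$, with $\|\varphi\|_{\cb}\leq 1$. There exist a probability measure $\mu$ on the dual group $\hat{B}$, a function $\eta$ in the unit ball of $L^2(\mu)$, and functions $Z_v\in L^\infty(\mu)$ ($v\in A$) such that:
\begin{itemize}
\item[(i)] For almost every $\chi\in\hat B$, the map $v\mapsto Z_v(\chi)$ is positive definite on $A$, and $Z_1(\chi)=1$.
\item[(ii)] For almost every $\chi$ with $Z_x(\chi)=1$, we have $\chi(x)=1$.
\item[(iii)] For all $k\geq 0$, $v_1,\ldots,v_k\in A$ and $b\in B$,
\begin{align*}
(T_{v_1}\cdots T_{v_k}\varphi)(b)=\int_{\hat{B}}\chi(b)\,Z_{v_1}(\chi)\cdots Z_{v_k}(\chi)\,\overline{\eta(\chi)}\,d\mu(\chi).
\end{align*}
\end{itemize}
\end{lem}
\begin{proof}
By (M2), $\varphi|_W=\langle\lambda(\,\cdot\,)\xi,\eta\rangle$, where $\lambda$ is unitary and $\|\xi\|\|\eta\|\leq 1$. Let $Q$ be the orthogonal projection onto the $\lambda(U)$-invariant vectors. Since $U$ is an increasing union of finite subgroups $U_n$, $Q$ is the strong limit of the averages over $U_n$. As $\varphi$ is fixed by $U$, we may replace $\xi$ by $Q\xi$. We may then assume that $\xi$ is a cyclic unit vector and $\|\eta\|\leq 1$; if $Q\xi=0$, we take the trivial representation and $\eta=0$.

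Now $\xi$ is $U$-invariant, and hence cyclic for $B$. By the spectral theorem, the Hilbert space may be identified with $L^2(\hat{B},\mu)$, in such a way that $\xi=1$ and $\lambda(b)$ is the multiplication by $\chi\mapsto\chi(b)$. The identity $\lambda(u)\lambda(b)\xi=\lambda(ubu^{-1})\xi$ shows that $\mu$ is invariant under the natural action of $U$ on $\hat{B}$, and that $\lambda|_U$ is induced by this action. Thus $Q$ is the conditional expectation onto the $U$-invariant functions. Define
\begin{align*}
Z_v=Q\big(\chi\mapsto\chi(v)\big),\quad\forall v\in A.
\end{align*}
Item (i) follows from the positivity of $Q$ and the countability of $A$. The set $\Omega=\{Z_x=1\}$ is $U$-invariant, so $\int_\Omega\chi(x)\,d\mu=\mu(\Omega)$, which gives (ii).

For (iii), let $\psi\in M_0A(G)$ be fixed by $\Gamma$, and suppose that $\psi|_W=\langle\lambda(\,\cdot\,)\zeta,\eta\rangle$ for some $U$-invariant $\zeta\in L^2(\mu)$. For $v\in A$, the function $\rho(v)\psi$ is fixed by $\Gamma_5$. By Lemma \ref{Lem_Mau}, $T_v\psi=P_U\rho(v)\psi$. Hence, for all $g\in W$,
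\begin{align*}
T_v\psi(g)=\lim_n\frac{1}{|U_n|}\sum_{u\in U_n}\psi(guv)=\langle\lambda(g)Q\lambda(v)\zeta,\eta\rangle=\langle\lambda(g)(Z_v\zeta),\eta\rangle.
\end{align*}
Since $Z_v\zeta$ is again $U$-invariant, (iii) follows by induction on $k$.
\end{proof}

\subsection{The parallelogram law}

\begin{lem}\label{Lem_gap}
There exists $\kappa\in(0,1]$, depending only on $p$ and $q$, with the following property. Let $f$ be a positive definite function on $\Z^2$ such that $f(0,0)=1$ and
\begin{gather*}
f(1,0)=f(0,1)=f(-1,0),\qquad f(2,0)=f(0,2)=f(1,0)^4,\\
f(p,0)=f(q,q)=f(q,-q).
\end{gather*}
Then either $f(1,0)=1$ or $-1\leq f(1,0)\leq 1-\kappa$.
\end{lem}
\begin{proof}
The number $f(1,0)$ is real because $f(-1,0)=\overline{f(1,0)}$. Write $f(1,0)=1-\varepsilon$, with $\varepsilon\in[0,2]$. For $v\in\Z^2$ and $\theta\in[-\pi,\pi]^2$, let $h_v(\theta)=1-\cos\langle v,\theta\rangle$. By Bochner's theorem, there is a probability measure $\nu$ on $[-\pi,\pi]^2$ such that $\int h_v\,d\nu=1-\operatorname{Re}f(v)$ for all $v$. Since $2h_v^2=4h_v-h_{2v}$, both for $v=(1,0)$ and for $v=(0,1)$ we have
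\begin{align}\label{fourth}
\int h_v^2\,d\nu=\frac{4\varepsilon-1+(1-\varepsilon)^4}{2}=\frac{6\varepsilon^2-4\varepsilon^3+\varepsilon^4}{2}\leq 3\varepsilon^2.
\end{align}
Consider the function
\begin{align*}
\Phi=h_{(q,q)}+h_{(q,-q)}-2h_{(p,0)}+(2p^2-2q^2)h_{(1,0)}-2q^2h_{(0,1)}.
\end{align*}
It is even, and its Taylor expansion at $0$ has no constant or quadratic term. Hence there is $K>0$, depending only on $p$ and $q$, such that $|\Phi|\leq K\big(h_{(1,0)}^2+h_{(0,1)}^2\big)$ on $[-\pi,\pi]^2$. On the other hand, the hypotheses give $\int\Phi\,d\nu=(2p^2-4q^2)\varepsilon$. Since $p^2-2q^2$ is a non-zero integer, \eqref{fourth} yields
\begin{align*}
2\varepsilon\leq\left|\int\Phi\,d\nu\right|\leq 6K\varepsilon^2.
\end{align*}
We can therefore take $\kappa=\min\{1,1/(3K)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_T*}]
The operator $S=\frac{1}{2}(P+T_x)$ is approximable, and so are its powers. By \eqref{crit}, Property (T${}^*$) will follow from the estimate
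\begin{align}\label{conv}
\|S^n-P_G\|_*\leq\left(1-\frac{\kappa}{2}\right)^n,\quad\forall n\geq 1.
\end{align}
Let $\|\varphi\|_{\cb}\leq 1$. Replacing $\varphi$ by $P\varphi$, we may assume that $\varphi$ is fixed by $\Gamma$. Let $\mu$, $\eta$ and $Z_v$ be given by Lemma \ref{Lem_model}. By Lemma \ref{Lem_four} and item (iii), the Fourier transform of the complex measure $(Z_{x^2}-Z_x^4)\overline{\eta}\,\mu$ vanishes. Hence $Z_{x^2}=Z_x^4$ almost everywhere on $\{\eta\neq 0\}$. In the same way, all the identities \eqref{relT} hold on this set with $Z$ in place of $T$. Applying Lemma \ref{Lem_gap} to the functions $f(k,l)=Z_{x^ky^l}(\chi)$, we find that
\begin{align*}
\frac{1+Z_x}{2}\in\left[0,1-\frac{\kappa}{2}\right]\cup\{1\}
\end{align*}
almost everywhere on $\{\eta\neq 0\}$. Using (iii) once more, we get, for all $b\in B$,
\begin{align*}
\left|S^n\varphi(b)-\int_{\{Z_x=1\}}\chi(b)\overline{\eta(\chi)}\,d\mu(\chi)\right|\leq\left(1-\frac{\kappa}{2}\right)^n.
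\end{align*}
By (ii), the integral takes the same value for $b=1$ and for $b=x$.

Since $S$ commutes with left translations, we can apply this argument to each function $\varphi(g\,\cdot\,)$ with $g\in G$. We conclude that $S^n\varphi$ converges to a function $\varphi_\infty$ satisfying
\begin{align*}
\|S^n\varphi-\varphi_\infty\|_\infty\leq\left(1-\frac{\kappa}{2}\right)^n,\qquad\varphi_\infty(gx)=\varphi_\infty(g),\quad\forall g\in G.
\end{align*}
Thus $\varphi_\infty$ is fixed by $x$ and by $\Gamma$, which generate $G$. As it belongs to $C_G(\varphi)$, it must be $P_G\varphi$. This proves \eqref{conv}.

Finally, if $\Lambda$ is finitely presented, then $R$ is a finitely presented ring. By a theorem of Krsti\'c and McCool \cite{KrsMcC}, $\operatorname{St}_n(R)$ is finitely presented for every finitely presented ring $R$ and every $n\geq 4$. Since the groups $\Gamma_j$ are finitely generated, (G1)--(G4) amount to finitely many relations. Hence $G$ is finitely presented.
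\end{proof}

\section{{\bf Uniformly bounded representations}}\label{Sec_rep}

The representation of $\Gamma$ that we need is built in two steps. We first realise the relations (G4) in a representation of a free group. After that, we pass from $\Lambda$ to $\Gamma$ without increasing the bound.

\subsection{A tree of planes}

\begin{prop}\label{Prop_free}
Let $F$ be the free group on $a_1,a_2,a_3$, and let $c>1$. There exist integers $p,q\geq 1$, a representation $\sigma\in\mathcal{R}_c(F)$ and a unit vector $\xi$ such that
\begin{align}\label{pyth}
p\,\sigma(a_2)\xi=q\big(\xi+\sigma(a_1)\xi\big),\qquad p\,\sigma(a_3)\xi=q\big(\xi-\sigma(a_1)\xi\big).
\end{align}
\end{prop}
\begin{proof}
Choose $p$ and $q$ so that $\varrho=\max\big\{\frac{p}{q\sqrt{2}},\frac{q\sqrt{2}}{p}\big\}$ satisfies
\begin{align*}
\varrho\leq 1.06,\qquad 1+26(\varrho^2-1)\leq c^2.
\end{align*}
For each $g\in F$, let $\Pi_g$ be a copy of the Euclidean plane $\C^2$, with four marked vectors
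\begin{align*}
\zeta_g=(1,0),\qquad\zeta_{ga_1}=(0,1),\qquad\zeta_{ga_2}=\tfrac{q}{p}(1,1),\qquad\zeta_{ga_3}=\tfrac{q}{p}(1,-1).
\end{align*}
Let $V$ be the quotient of the algebraic direct sum of these planes obtained by identifying marked vectors with the same index. The group $F$ acts linearly on $V$ by $\sigma(g)\zeta_h=\zeta_{gh}$, and $\xi=\zeta_1$ satisfies \eqref{pyth}.

Consider the bipartite graph that joins each $\Pi_g$ to $g,ga_1,ga_2,ga_3$. It is a tree, because contracting the edges between $\Pi_g$ and $g$ gives the Cayley graph of $F$. Fix $o\in F$. For each plane $\Pi$, let $h$ be the neighbour of $\Pi$ closest to $o$, and let $\nu_{\Pi,o}$ be the image of $\zeta_h$ under the rotation $(z,z')\mapsto(-z',z)$ of $\Pi$. If we add the planes in order of distance from $o$, each one is glued to the previous ones along a single line. Hence $\zeta_o$ and the vectors $\nu_{\Pi,o}$ form a basis of $V$. Let $\|\cdot\|_o$ be the norm that makes this basis orthonormal. Then $\|\sigma(g)\zeta\|_{go}=\|\zeta\|_o$. It is therefore enough to prove that
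\begin{align}\label{roots}
\|\zeta\|_{o'}\leq c\|\zeta\|_o,\quad\forall o,o'\in F,\ \forall\zeta\in V,
\end{align}
and to complete $V$ for the norm $\|\cdot\|_1$.

Let $o=h_0,\Pi^1,h_1,\ldots,\Pi^n,h_n=o'$ be the path from $o$ to $o'$. For every plane $\Pi$ outside this path, $\nu_{\Pi,o}=\nu_{\Pi,o'}$. Thus we may assume that
\begin{align*}
\zeta=\alpha_0\zeta_o+\sum_{k=1}^n\beta_k\nu_{\Pi^k,o},\qquad|\alpha_0|^2+\sum_{k=1}^n|\beta_k|^2=1.
\end{align*}
Define $\alpha_k$ and $\beta_k'$ inductively by the following change of orthogonal basis in $\Pi^k$:
\begin{align*}
\alpha_{k-1}\zeta_{h_{k-1}}+\beta_k\nu_{\Pi^k,o}=\alpha_k\zeta_{h_k}+\beta'_k\nu_{\Pi^k,o'}.
\end{align*}
Then $\|\zeta\|_{o'}^2=|\alpha_n|^2+\sum_k|\beta'_k|^2$. In $\Pi^k$, the ratio between the lengths of two marked vectors is at most $\varrho$, and the cosine of the angle between two different ones has modulus at most $1/\sqrt{2}$. Since $\varrho/\sqrt{2}\leq 3/4$, we get
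\begin{align*}
|\alpha_k|^2+|\beta_k'|^2\leq\varrho^2\big(|\alpha_{k-1}|^2+|\beta_k|^2\big),\qquad|\alpha_k|\leq\tfrac{3}{4}|\alpha_{k-1}|+\varrho|\beta_k|.
\end{align*}
The second inequality shows that $\alpha=(\alpha_0,\ldots,\alpha_n)$ satisfies $\|\alpha\|_2\leq\frac{3}{4}\|\alpha\|_2+\varrho$, and so $\|\alpha\|_2\leq 5$. Summing the first one over $k$, we obtain
\begin{align*}
\|\zeta\|_{o'}^2-1\leq(\varrho^2-1)\sum_{k=1}^n\big(|\alpha_{k-1}|^2+|\beta_k|^2\big)\leq 26(\varrho^2-1).
\end{align*}
This proves \eqref{roots}.
\end{proof}

\subsection{From $\Lambda$ to $\Gamma$}
Let $\Lambda$, $R$ and $\Gamma$ be as in Section \ref{Sec_St}. A column $\bv\in R^5$ is \textit{unimodular} if $\bv'\bv=1$ for some row $\bv'$. This condition is preserved by the action of $\Gamma$, and also by right multiplication by the $s_i$ and by elements of $\Lambda$.

\begin{prop}\label{Prop_ind}
Let $\sigma\in\mathcal{R}_c(\Lambda)$ be a representation on a Hilbert space $\mathcal{K}$. There exist a representation $\pi\in\mathcal{R}_c(\operatorname{EL}_5(R))$ on a Hilbert space $\mathcal{H}$, and linear maps $J_\bv:\mathcal{K}\to\mathcal{H}$ indexed by the unimodular columns, such that $J_{e_5}$ is an isometry,
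\begin{align}\label{relJ}
J_{\bv a}=J_\bv\,\sigma(a),\qquad 2J_\bv=\sum_{i=1}^4J_{\bv s_i},
\end{align}
and $\pi(g)J_\bv=J_{g\bv}$, for all $\bv$, all $a\in\Lambda$ and all $g\in\operatorname{EL}_5(R)$.
\end{prop}
\begin{proof}
Let $X=\{1,2,3,4\}^\N$, endowed with the uniform product measure. The algebra $L$ acts on the $\F_2$-vector space with basis $X$: the element $s_i$ adds the letter $i$ in front of a sequence, and $t_i$ deletes the first letter if it is $i$ and gives $0$ otherwise. Applying the $s_\omega$ to a sequence that is not eventually periodic, we see that they are linearly independent. Hence so are the elements $s_\omega a$ ($a\in\Lambda$). Let $R^+$ be their span, and call a column \textit{positive} if its entries lie in $R^+$. Since $L$ is spanned by the elements $s_\omega t_{\omega'}$, for every $\bv\in R^5$ the column $\bv s_\omega$ is positive as soon as $\omega$ is long enough.

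Call a non-zero positive column \textit{primitive} if it is not of the form $\bv s_i$ with $\bv$ positive. Let $\mathcal{P}$ be a set of representatives for the right $\Lambda$-orbits of primitive columns, with $e_5\in\mathcal{P}$. Every positive unimodular column can be written uniquely as
\begin{align}\label{normal}
\bv=\mathbf{p}\,s_\omega a,\quad\text{with }\mathbf{p}\in\mathcal{P},\ a\in\Lambda.
\end{align}
Indeed, $\omega$ is the longest common suffix of the words occurring in $\bv$, and this determines $\mathbf{p}$. The element $a$ is unique because $\bv a'=\bv$ implies $a'=1$ when $\bv$ is unimodular.

Consider the Hilbert space $\bigoplus_{\mathbf{p}\in\mathcal{P}}L^2(X;\mathcal{K})$, and let $X_\omega\subset X$ be the set of sequences that begin with $\omega$. For $\bv$ as in \eqref{normal} and $\xi\in\mathcal{K}$, define
\begin{align*}
J_\bv\xi=2^{|\omega|}\,1_{X_\omega}\,\sigma(a)\xi,
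\end{align*}
viewed as an element of the summand indexed by $\mathbf{p}$. Then $\|J_\bv\xi\|=\|\sigma(a)\xi\|$, and \eqref{relJ} holds for positive columns. For an arbitrary unimodular column, we set $J_\bv=2^{-n}\sum_{|\omega|=n}J_{\bv s_\omega}$ with $n$ large. This does not depend on $n$, and \eqref{relJ} remains true. Let $\mathcal{H}$ be the closed span of the ranges of the $J_\bv$. In order to define $\pi$, it suffices to show that
\begin{align}\label{bound}
\Big\|\sum_kJ_{g\bv_k}\xi_k\Big\|\leq c\,\Big\|\sum_kJ_{\bv_k}\xi_k\Big\|
\end{align}
for every $g\in\operatorname{EL}_5(R)$ and every finite family $(\bv_k,\xi_k)$.

The action of $g$ commutes with right multiplications. Hence neither side of \eqref{bound} changes if we rewrite the family using \eqref{relJ} and linearity. We may thus assume that the columns $\bv_k=\mathbf{p}_ks_{\omega_k}$ are distinct, with $\mathbf{p}_k\in\mathcal{P}$ and all the $\omega_k$ of the same length, and that every $g\bv_k$ is positive. Then
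\begin{align*}
\Big\|\sum_kJ_{\bv_k}\xi_k\Big\|^2=\sum_k\|\xi_k\|^2.
\end{align*}
The vectors $J_{g\bv_k}\xi_k$ are also pairwise orthogonal. Otherwise, two of them would lie in the same summand and be supported on nested sets $X_\omega$. This would give $g\bv_k=g\bv_ls_\omega a$ for some $k\neq l$, some word $\omega$ and some $a\in\Lambda$. Cancelling $g$, we would contradict the uniqueness in \eqref{normal}. Since $\|J_{g\bv_k}\xi_k\|\leq c\|\xi_k\|$, we obtain \eqref{bound}.
\end{proof}

\begin{cor}\label{Cor_action}
Let $G=G(\Lambda;a_1,\ldots,a_4;p,q)$. Let $\sigma\in\mathcal{R}_c(\Lambda)$, and let $\xi$ be a vector satisfying \eqref{pyth} and $\sigma(a_4)\xi=-\xi$. With the notation of Proposition \ref{Prop_ind}, there is a homomorphism
\begin{align*}
G\to\mathcal{H}\rtimes_\pi\operatorname{EL}_5(R)
\end{align*}
that extends the natural map $\Gamma\to\operatorname{EL}_5(R)$ and sends $x$ to $J_{e_5}\xi\in\mathcal{H}$.
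\end{cor}
\begin{proof}
We send $x$, $y$ and $z_j$ to $J_{e_5}\xi$, $J_{e_5}\sigma(a_1)\xi$ and $J_{e_j}\xi$ respectively. The relations (G1) hold because $\Gamma_j$ fixes $e_j$, and (G2) holds because $\mathcal{H}$ is an abelian normal subgroup. By \eqref{vectors} and \eqref{relJ},
\begin{align*}
\pi(\gamma'_j)J_{e_5}=J_{e_j},\qquad 2\pi(\tau)J_{e_5}=\sum_{j=1}^4J_{\tau(e_5s_j)}=\sum_{j=1}^4J_{e_j},\qquad\pi(\gamma_j)J_{e_5}=J_{e_5}\sigma(a_j).
\end{align*}
The first two identities give (G3). The last one, together with the hypotheses on $\xi$, gives (G4).
\end{proof}

\section{{\bf Proofs of the main results}}\label{Sec_proofs}

\begin{proof}[Proof of Theorem \ref{Thm_main}]
Given $c>1$, let $p$, $q$, $\sigma$ and $\xi$ be as in Proposition \ref{Prop_free}. Let $\Lambda=F\times\{\pm 1\}$, and let $a_4$ be the generator of the second factor. We extend $\sigma$ to $\Lambda$ by $\sigma(a_4)=-1$. By Theorem \ref{Thm_T*}, the group $G=G(\Lambda;a_1,\ldots,a_4;p,q)$ is finitely presented and has Property (T${}^*$). Corollary \ref{Cor_action} gives an affine action of $G$ on $\mathcal{H}$, with linear part in $\mathcal{R}_c(G)$, in which $x$ is the translation by the unit vector $J_{e_5}\xi$.
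\end{proof}

For hyperbolic groups, we use the following form of the Rips construction; see \cite[Corollary 1.2]{BelOsi}.

\begin{thm}[Belegradek--Osin]\label{Thm_BO}
Let $H$ be a non-elementary hyperbolic group and $G$ a finitely presented group. There is a short exact sequence $1\to N\to\tilde{G}\to G\to 1$ in which $\tilde{G}$ is hyperbolic and $N$ is a quotient of $H$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{Cor_hyp}]
As shown in \cite[\S 10]{Ver} by means of random groups, there is an infinite hyperbolic group $H$ with Property (T)${}_C$. It is non-elementary because it has Property (T). Apply Theorem \ref{Thm_BO} to $H$ and to the group $G$ of Theorem \ref{Thm_main}. Property (T)${}_C$ is stable under quotients and extensions \cite[\S 6]{Ver}, so $\tilde{G}$ has Property (T)${}_C$. It does not have Property (FH)${}_c$ because it maps onto $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_ext}]
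Write the action of $\Delta$ as $\zeta\mapsto\sigma_0(g)\zeta+\beta(g)$, and let $g_1,\ldots,g_k$ generate $\Delta$. The group $(\Delta\times\{\pm 1\})^\Z\rtimes\Z$ acts on $\ell^2(\Z)\otimes\mathcal{K}_0$ with bound $c_0$: the base acts coordinatewise, by $\sigma_0$ and by signs, and $\Z$ acts by the shift $\theta$. Let $\Lambda_1$ be the subgroup generated by $\theta$, by the sign $\epsilon$ at the coordinate $0$, and by the sequences $f_1,\ldots,f_k$, where $f_j(n)=g_j$ for $n\geq 0$ and $f_j(n)=1$ for $n<0$. Denote by $\sigma_1$ the resulting representation of $\Lambda_1$. The commutator $[f_j,\theta]$ is $g_j$ placed at the coordinate $0$. In this way, we view $\Delta$ as a subgroup of $[\Lambda_1,\Lambda_1]$. Moreover, the vector $\xi_1=\frac{1}{2}\sum_{j=1}^k\delta_j\otimes\beta(g_j)$ satisfies
\begin{align}\label{extract}
\sigma_1(\theta^{-j})\xi_1-\sigma_1(\epsilon\theta^{-j})\xi_1=\delta_0\otimes\beta(g_j),\quad\forall j\in\{1,\ldots,k\}.
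\end{align}

Take $p$, $q$, a representation $\sigma_2$ of $F\times\{\pm1\}$ and a unit vector $\xi_2$ as in the proof of Theorem \ref{Thm_main}, with $|\sigma_2|\leq c/c_0$. Then
\begin{align*}
\Lambda=\Lambda_1\times F\times\{\pm 1\},\qquad\sigma=\sigma_1\otimes\sigma_2,\qquad\xi=\xi_1\otimes\xi_2
\end{align*}
satisfy the hypotheses of Corollary \ref{Cor_action}. Let $G$ be the image of $G(\Lambda;a_1,\ldots,a_4;p,q)$ in $\mathcal{H}\rtimes_\pi\operatorname{EL}_5(R)$. It is finitely generated, it has Property (T${}^*$) by Theorem \ref{Thm_T*}, and it acts affinely on $\mathcal{H}$ with linear part in $\mathcal{R}_c(G)$.

We embed $\mathcal{K}_0$ isometrically in $\mathcal{H}$ by $\iota(\zeta)=J_{e_5}(\delta_0\otimes\zeta\otimes\xi_2)$. By Lemma \ref{Lem_move}, $G$ contains the translation by $J_{e_5}\sigma(a)\xi$ for every $a\in\Lambda$. By \eqref{extract}, it contains the translation by $\iota(\beta(g_j))$ for every $j$. On the other hand, since $\Delta\subset[\Lambda,\Lambda]$, Whitehead's lemma shows that $d(g)=\operatorname{diag}(1,1,1,1,g)$ belongs to $\operatorname{EL}_5(R)$ for every $g\in\Delta$. Furthermore, $\pi(d(g))\iota=\iota\,\sigma_0(g)$. Therefore
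\begin{align*}
g\mapsto\big(\iota(\beta(g)),\,d(g)\big)
\end{align*}
is an injective homomorphism from $\Delta$ to $\mathcal{H}\rtimes_\pi\operatorname{EL}_5(R)$, which sends each $g_j$ into $G$. Its image preserves $\iota(\mathcal{K}_0)$ and acts on it by the given action.
\end{proof}

\section{{\bf Questions}}\label{Sec_ques}

We conclude with two problems that our methods leave open.

\subsection*{Question 1} Can an infinite group with Property (T)${}_C$ for all $C$ admit a proper uniformly Lipschitz affine action on a Hilbert space?

The actions in Theorem \ref{Thm_main} are far from proper, since the infinite subgroup $\Gamma$ fixes the origin. Theorem \ref{Thm_ext} only gives properness on a prescribed subgroup. For instance, it shows that every finitely generated group with the Haagerup property embeds in a group with Property (T${}^*$) that has a $c$-Lipschitz affine action which is proper on that subgroup, for any given $c>1$.

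\subsection*{Question 2} Is the supremum of those $c$ for which $G$ has Property (FH)${}_c$ an invariant of measure equivalence, or of von Neumann equivalence?

For Property (T)${}_c$, this is true by \cite[Theorem 1.3]{Ver}. Theorem \ref{Thm_main} shows that the two thresholds are different invariants: the first one can be arbitrarily close to $1$ while the second one is infinite. Thus an answer cannot be obtained by comparing them.

\begin{thebibliography}{99}

\bibitem{BFGM} U. Bader, A. Furman, T. Gelander and N. Monod. Property (T) and rigidity for actions on Banach spaces. \textit{Acta Math.}, 198:57--105, 2007.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette. \textit{Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem{BelOsi} I. Belegradek and D. Osin. Rips construction and Kazhdan property (T). \textit{Groups Geom. Dyn.}, 2:1--12, 2008.

\bibitem{Boz} M. Bo\.zejko. Uniformly bounded representations of free groups. \textit{J. Reine Angew. Math.}, 377:170--186, 1987.

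\bibitem{dCH} J. De Canni\`ere and U. Haagerup. Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups. \textit{Amer. J. Math.}, 107:455--500, 1985.

\bibitem{Del} P. Delorme. 1-cohomologie des repr\'esentations unitaires des groupes de Lie semi-simples et r\'esolubles. Produits tensoriels continus de repr\'esentations. \textit{Bull. Soc. Math. France}, 105:281--336, 1977.

\bibitem{DumVer} G. Dumas and I. Vergara. Relative property (T) for uniformly bounded representations. arXiv:2609.00417, 2026.

\bibitem{EJZ} M. Ershov and A. Jaikin-Zapirain. Property (T) for noncommutative universal lattices. \textit{Invent. Math.}, 179:303--347, 2010.

\bibitem{FisMar} D. Fisher and G. Margulis. Almost isometric actions, property (T), and local rigidity. \textit{Invent. Math.}, 162:19--80, 2005.

\bibitem{Obe} \textit{Geometrization of Kazhdan's Property (T)}. Mathematisches Forschungsinstitut Oberwolfach, Report No. 29/2001.

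\bibitem{Ger} S. M. Gersten. The automorphism group of a free group is not a CAT(0) group. \textit{Proc. Amer. Math. Soc.}, 121:999--1002, 1994.

\bibitem{Gui} A. Guichardet. Sur la cohomologie des groupes topologiques II. \textit{Bull. Sci. Math.}, 96:305--332, 1972.

\bibitem{HKdL} U. Haagerup, S. Knudby and T. de Laat. A complete characterization of connected Lie groups with the Approximation Property. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.}, 49:927--946, 2016.

\bibitem{Kaz} D. Kazhdan. On the connection of the dual space of a group with the structure of its closed subgroups. \textit{Funct. Anal. Appl.}, 1:63--65, 1967.

\bibitem{KrsMcC} S. Krsti\'c and J. McCool. Presenting $\operatorname{GL}_n(k\langle T\rangle)$. \textit{J. Pure Appl. Algebra}, 141:175--183, 1999.

\bibitem{dLdlS} T. de Laat and M. de la Salle. Actions of higher rank groups on uniformly convex Banach spaces. arXiv:2303.01405, 2023.

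\bibitem{Laf} V. Lafforgue. Un renforcement de la propri\'et\'e (T). \textit{Duke Math. J.}, 143:559--602, 2008.

\bibitem{Lea} W. G. Leavitt. The module type of a ring. \textit{Trans. Amer. Math. Soc.}, 103:113--130, 1962.

\bibitem{Mim} M. Mimura. Fixed point properties and second bounded cohomology of universal lattices on Banach spaces. \textit{J. Reine Angew. Math.}, 653:115--134, 2011.

\bibitem{Nis} S. Nishikawa. $\operatorname{Sp}(n,1)$ admits a proper 1-cocycle for a uniformly bounded representation. arXiv:2003.03769, 2020.

\bibitem{Ols} G. I. Olshanski. Unitary representations of $(G,K)$-pairs connected with the infinite symmetric group $S(\infty)$. \textit{Leningrad Math. J.}, 1:983--1014, 1990.

\bibitem{Opp} I. Oppenheim. Banach property (T) for $\operatorname{SL}_n(\Z)$ and its applications. \textit{Invent. Math.}, 234:893--930, 2023.

\bibitem{Oza} N. Ozawa. Weak amenability of hyperbolic groups. \textit{Groups Geom. Dyn.}, 2:271--280, 2008.

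\bibitem{Oza2} N. Ozawa. Examples of groups which are not weakly amenable. \textit{Kyoto J. Math.}, 52:333--344, 2012.

\bibitem{PytSzw} T. Pytlik and R. Szwarc. An analytic family of uniformly bounded representations of free groups. \textit{Acta Math.}, 157:287--309, 1986.

\bibitem{dlS} M. de la Salle. Strong property (T) for higher-rank lattices. \textit{Acta Math.}, 223:151--193, 2019.

\bibitem{Ver} I. Vergara. Property (T) for uniformly bounded representations and weak*-continuity of invariant means. arXiv:2212.13275, 2022.

\bibitem{Yu} G. Yu. Hyperbolic groups admit proper affine isometric actions on $\ell^p$-spaces. \textit{Geom. Funct. Anal.}, 15:1144--1151, 2005.

\end{thebibliography}

\end{document}
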